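\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}

\title{Comparing automorphic representations for $\mathrm{GL}(n)$ up to twist}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F70, 11F80, 20C15}
\keywords{Hecke eigenvalues, twist-equivalence, strong multiplicity one}

\begin{document}

\begin{abstract}
We prove refinements of strong multiplicity one, in every rank, in which local components are compared up to twist. Two regular algebraic cuspidal representations for $\GL(n)$ over a CM or totally real field that are locally twist-equivalent outside a set of density less than $1/n^2$ are so at every unramified place. This is sharp for every prime power $n$. For all cuspidal representations over function fields, and for those of Artin type over number fields, we obtain a threshold that is polynomial in $n$. For these two classes we also show that $\abs{a_v(\pi_1)}>\abs{a_v(\pi_2)}$ with density at least $1/n^4$, unless the two sides always agree. The last bound is attained exactly when $n$ is a prime power.
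\end{abstract}

\maketitle

\section{Introduction}
Let $F$ be a global field, let $n\geq 2$, and let $\pi_1,\pi_2$ be unitary cuspidal automorphic representations of $\GL_n(\mathbb{A}_F)$. Throughout, $v$ is a finite place where both are unramified, $A_v(\pi_i)$ is the Langlands class at $v$, and $a_v(\pi_i)$ is its trace. We write $\delta$ for Dirichlet density.

By Jacquet and Shalika \cite{JS}, almost all of the classes $A_v(\pi_i)$ determine $\pi_i$. Ramakrishnan conjectured that a set of places of density less than $1/(2n^2)$ may be ignored, and proved it for $n=2$ \cite{Ram94}. The analogue for Galois representations is due to Serre and Rajan \cite{Ser,Raj98}. See \cite{Wal14,Wal19,MW} for further refinements.

One can ask the same question up to twist. Put
\begin{align*}
S_{\tw}&=\{v \mid A_v(\pi_1)\text{ and }A_v(\pi_2)\text{ are not conjugate in }\PGL_n(\CC)\},\\
S_{\ast}&=\{v\mid \abs{a_v(\pi_1)}\neq\abs{a_v(\pi_2)}\},\qquad
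S_{\ast}^{>}=\{v\mid \abs{a_v(\pi_1)}>\abs{a_v(\pi_2)}\}.
\end{align*}
Thus $v\in S_{\tw}$ when $\pi_{2,v}$ is not a twist of $\pi_{1,v}$. For $n=2$ we have $S_{\tw}=S_\ast$, and over a number field this set is empty only if $\pi_1$ and $\pi_2$ are twist-equivalent \cite{Ram00}. Following work of Wong \cite{Wong}, Tsang \cite{Tsang} proved that otherwise $S_\ast^>$ and $S_\ast$ have lower densities at least $\frac1{16}$ and $\frac18$, and that these bounds are sharp.

For $n\geq3$ the set $S_{\tw}$ can be much larger than $S_\ast$, and it can be empty without a global twist \cite{Bla,Lap}. The problem is then to find how small these sets can be when they are not empty. For $S_{\tw}$, this is Ramakrishnan's question for $\SL(n)$. We treat three cases.
\begin{itemize}
\item[(R)] $F$ is CM or totally real, and each $\pi_i$ is regular algebraic up to a power of $\abs{\det}$.
\item[(F)] $F$ is a function field, and the $\pi_i$ are arbitrary.
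\item[(A)] $F$ is a number field, and each $\pi_i$ corresponds to an Artin representation.
\end{itemize}
In statements about sharpness, the field $F$ is allowed to vary.

\begin{thm}\label{thm:regular}
In case \textup{(R)}, if $S_{\tw}$ is not empty, then
\[
\delta(S_{\tw})\geq \frac1{n^2}.
\]
Equality occurs for every prime power $n$. If $S_{\tw}$ is empty, the Galois representations of $\pi_1$ and $\pi_2$ are twists of each other over an extension of degree at most $n$. Moreover, if $S_\ast$ is not empty, then $\delta(S_\ast)\geq 1/n^3$.
\end{thm}

No self-duality is assumed, and we do not use irreducibility of the Galois representations. The next result gives the form that Tsang's two constants take in rank $n$. We call $\pi_1$ \emph{primitive} if its Galois representation is not induced from a proper open subgroup.

\begin{thm}\label{thm:absolute}
In cases \textup{(F)} and \textup{(A)}, if $S_\ast$ is not empty, then
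\[
\delta(S_\ast^>)\geq\frac1{n^4}\qquad\text{and}\qquad\delta(S_\ast)\geq\frac2{n^4}.
\]
For either bound, a pair attaining it exists if and only if $n$ is a prime power. Such a pair with $\pi_1$ primitive exists if and only if $n\in\{2,3,5,7,11\}$.
\end{thm}

Without regularity, $S_{\tw}$ can be smaller than this. Its density is nevertheless bounded below by a fixed power of $n$.

\begin{thm}\label{thm:polynomial}
In cases \textup{(F)} and \textup{(A)}, if $S_{\tw}$ is not empty, then
\[
\delta(S_{\tw})\geq\frac1{2n^{12}}.
\]
For $n=3^k$ with $k\geq2$, there is a pair in case \textup{(F)} with $\delta(S_{\tw})=162/n^6$.
\end{thm}

Finally, the gap above density $0$ is repeated above every other possible density.

\begin{thm}\label{thm:ordered}
Fix $n$. The values of $\delta(S_{\tw})$ and $\delta(S_\ast)$, over all $F$ and all pairs in cases \textup{(R)}, \textup{(F)} and \textup{(A)}, form a well-ordered set of rational numbers.
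\end{thm}

\begin{remark}
\begin{enumerate}[(a)]
\item By Theorem \ref{thm:ordered}, the optimal lower bounds for $\delta(S_{\tw})$ and $\delta(S_\ast)$ are attained. Hence the constant $2/n^4$ can be increased whenever $n$ is not a prime power.
\item We do not reach general cuspidal representations over number fields, where Ramakrishnan's conjecture is itself open. In particular, our results do not contain Tsang's theorem for Maass forms. We also leave open the best exponent in Theorem \ref{thm:polynomial}, which lies between $6$ and $12$.
\end{enumerate}
\end{remark}

The closest earlier result in higher rank is Rajan's \cite{Raj98,Raj02}, which compares two Galois representations after composing them with an algebraic representation of dimension $m$, with threshold $1/(2m^2)$. The adjoint representation gives $\delta(S_\ast)\geq 1/(2(n^2-1)^2)$. For $S_{\tw}$ one has to separate all semisimple classes of $\PGL_n$, and the usual generators of its representation ring have dimensions exponential in $n$.

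Our starting point is Serre's observation that a virtual character has an integral mean. For Theorem \ref{thm:regular} we apply it to a Gram determinant on the component group of the monodromy group. The extremal case of Theorem \ref{thm:absolute} leads to the characters studied by Gagola \cite{Gag}. Theorem \ref{thm:polynomial} rests on a reconstruction theorem of Gr\"unbaum and Moore \cite{GM} from crystallography. Theorem \ref{thm:ordered} was suggested by Eberhard's result on commuting probabilities \cite{Ebe}.

Section \ref{sec:background} translates the problem into one about compact groups. Sections \ref{sec:regular}--\ref{sec:ordered} prove the four theorems in turn, apart from the assertions that certain pairs exist. Those pairs are constructed in Section \ref{sec:examples}.

\section{Notation and background}\label{sec:background}

\subsection{Galois representations}
Fix a prime $\ell$ different from the characteristic of $F$, and identify $\overline{\QQ}_\ell$ with $\CC$. In each case there are semisimple representations
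\[
r_i:\Gal(\overline F/F)\to\GL_n(\overline{\QQ}_\ell),
\]
unramified almost everywhere, such that for all $v\nmid\ell$ the semisimple part of $r_i(\mathrm{Frob}_v)$ is conjugate to a scalar multiple of $A_v(\pi_i)$.

In case (A) this holds by definition, with scalar $1$. The $r_i$ are irreducible because $L(s,\pi_i\times\widetilde\pi_i)$ has a simple pole at $s=1$. In case (F) we first twist $\pi_i$ so that its central character has finite order. Lafforgue \cite{Laf} then provides $r_i$, which is irreducible and pure of weight $0$.

In case (R) the $r_i$ are constructed in \cite{HLTT,Sch}, and compatibility at all $v\nmid\ell$ is proved in \cite{Var}. They are de Rham with distinct Hodge--Tate weights by \cite{AHTW}. For totally real $F$, this follows by base change to a CM quadratic extension over which $\pi_i$ stays cuspidal.

\subsection{Densities and compact groups}
Let $\mathbf G\subset\GL_n(\CC)^2$ be the Zariski closure of the image of $r_1\oplus r_2$. It is reductive. Let $G$ be a maximal compact subgroup, with Haar probability measure $\mu$. Denote the two projections by $(\rho_i,V_i)$ and their characters by $\chi_i$. Put
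\[
\Delta=\abs{\chi_1}^2-\abs{\chi_2}^2 .
\]
Call $g\in G$ \emph{good} if $\rho_1(g)$ and $\rho_2(g)$ are conjugate up to a scalar, and \emph{bad} otherwise. A component of $G$ is good if all its elements are. We say that $\rho_i$ is \emph{regular} if a maximal torus of the identity component $G^0$ has $n$ distinct weights on $V_i$.

\begin{lem}\label{lem:dictionary}
\begin{enumerate}[(i)]
\item The density $\delta(S_{\tw})$ equals the measure of the set of bad elements, which is the proportion of components that are not good. Likewise $\delta(S_\ast)=\mu(\Delta\neq0)$ is the proportion of components on which $\Delta$ is not identically zero.
\item If $S_{\tw}$ contains a place not dividing $\ell$, then $G$ has a bad element. If $S_\ast$ does, then $\Delta\neq0$.
\item In cases \textup{(F)} and \textup{(A)}, the $\rho_i$ are irreducible and $\delta(S_\ast^>)=\mu(\Delta>0)$.
\item In case \textup{(R)}, the $\rho_i$ are regular.
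\end{enumerate}
\end{lem}
\begin{proof}
Unitarity gives $\abs{a_v(\pi_i)}^2=\tr A_v(\pi_i)\cdot\tr A_v(\pi_i)^{-1}$, and the right side is unchanged by scaling. So the conditions $v\notin S_{\tw}$ and $v\notin S_\ast$ each say that $\mathrm{Frob}_v$ lies in a Zariski closed, conjugation-invariant set $X\subset\mathbf G$. By the algebraic Chebotarev theorem \cite{Ser,Raj98}, the density of such $v$ is the proportion of components of $\mathbf G$ contained in $X$. Each component of $\mathbf G$ meets $G$ in one component, which is Zariski dense in it. A non-zero real analytic function on that component vanishes on a null set. This proves (i) and (ii).

In cases (F) and (A), the semisimple parts of the Frobenius classes define conjugacy classes of $G$. The $L$-function of a non-trivial irreducible representation of $\mathbf G$ has neither a zero nor a pole at $s=1$; in case (F) this follows from purity and \cite{Del}. Hence these classes are equidistributed for Dirichlet density. The boundary of $\{\Delta>0\}$ is null, so (iii) follows.

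Part (iv) follows from Sen's theorem \cite{Sen} that the Hodge--Tate cocharacter takes values in the identity component of the algebraic monodromy group.
\end{proof}

When $S_{\tw}$ or $S_\ast$ is not empty, we always choose $\ell$ so that (ii) applies.

\subsection{Two facts about characters}
A non-zero virtual character $f$ of $G$ with $f(1)=0$ has at least two irreducible constituents, and so
\begin{equation}\label{eqn:norm}
\int_G\abs{f}^2\,d\mu\geq2 .
\end{equation}

\begin{lem}\label{lem:glue}
Let $C$ be a finite cyclic group, and let $\epsilon_j$ be characters of subgroups $C_j\subset C$ that agree on pairwise intersections. Then one character of $C$ extends all the $\epsilon_j$.
\end{lem}
\begin{proof}
We may treat each Sylow subgroup separately. The $C_j$ are then nested, and we extend the character of the largest one.
\end{proof}

\section{Both $\pi_1$ and $\pi_2$ are regular algebraic}\label{sec:regular}

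Suppose that $\rho_1,\rho_2$ are regular, and let $\Gamma=G/G^0$. Let $P_1$, $P_2$ and $M$ be the characters of $\Gamma$ on
\[
\End_{G^0}(V_1),\qquad \End_{G^0}(V_2),\qquad \Hom_{G^0}(V_1,V_2).
\]
Their values at $\gamma$ are the means of $\abs{\chi_1}^2$, $\abs{\chi_2}^2$ and $\overline{\chi_1}\chi_2$ over the component $\gamma$. Therefore the virtual character
\[
D=P_1P_2-\abs{M}^2
\]
evaluated at $\gamma$ is the Gram determinant of $\chi_1|_\gamma$ and $\chi_2|_\gamma$. By regularity, $V_i$ is multiplicity free under $G^0$, so $P_i$ has degree at most $n$. Thus
\begin{equation}\label{eqn:D}
0\leq D\leq n^2 .
\end{equation}

\begin{lem}\label{lem:gram}
Assume also that $\det\rho_2/\det\rho_1$ has finite order, and let $\gamma\in\Gamma$.
\begin{enumerate}[(i)]
\item If $\gamma$ is good, then $D(\gamma)=0$.
\item If $D$ vanishes on the subgroup $\langle\gamma\rangle$, then $\gamma$ is good.
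\item If $D=0$, then $\rho_2$ is a twist of $\rho_1$ on an open subgroup of index at most $n$ that contains the centre of $G$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) If $\rho_2(g)$ is conjugate to $z\rho_1(g)$, then comparing determinants confines $z$ to a finite set $Z$. So $\prod_{z\in Z}(\chi_2-z\chi_1)$ vanishes on $\gamma$. The factors are real analytic and $\gamma$ is connected, so one factor vanishes identically. Hence $D(\gamma)=0$.

(ii) Let $\Lambda_i$ be the set of irreducible constituents of $V_i|_{G^0}$. We have
\[
0=D(1)=\abs{\Lambda_1}\abs{\Lambda_2}-\abs{\Lambda_1\cap\Lambda_2}^2,
\]
so $\Lambda_1=\Lambda_2=:\Lambda$. The group $\Gamma$ permutes $\Lambda$. Write $V_i=\bigoplus_\lambda V_{i,\lambda}$. The stabilizer $\Gamma_\lambda$ acts on the line $\Hom_{G^0}(V_{1,\lambda},V_{2,\lambda})$ by a character $\epsilon_\lambda$, and $V_{2,\lambda}\simeq V_{1,\lambda}\otimes\epsilon_\lambda$ on the preimage of $\Gamma_\lambda$. For $g$ in a component $\eta$ we get
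\begin{equation}\label{eqn:traces}
\chi_1(g)=\sum_{\eta\lambda=\lambda}\tr(g\mid V_{1,\lambda}),\qquad
\chi_2(g)=\sum_{\eta\lambda=\lambda}\epsilon_\lambda(\eta)\tr(g\mid V_{1,\lambda}).
\end{equation}
Also $P_1(\eta)=P_2(\eta)$ is the number of $\lambda$ fixed by $\eta$, and $M(\eta)=\sum_{\eta\lambda=\lambda}\epsilon_\lambda(\eta)$. So $D(\eta)=0$ exactly when the numbers $\epsilon_\lambda(\eta)$ in \eqref{eqn:traces} are all equal.

By hypothesis, then, the characters $\epsilon_\lambda$ of the groups $\langle\gamma\rangle\cap\Gamma_\lambda$ agree on pairwise intersections. Lemma \ref{lem:glue} extends them to a character $\epsilon$ of $\langle\gamma\rangle$. By \eqref{eqn:traces}, $\chi_2=\epsilon\chi_1$ on the preimage of $\langle\gamma\rangle$. Hence $\rho_2\simeq\rho_1\otimes\epsilon$ on that group, and $\gamma$ is good.

(iii) Fix $\lambda\in\Lambda$. If $D=0$, then \eqref{eqn:traces} gives $\chi_2=\epsilon_\lambda\chi_1$ on the preimage of $\Gamma_\lambda$. This subgroup contains the centre and has index at most $\abs{\Lambda}\leq n$.
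\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:regular}]
Conjugate $G$ into $\mathrm U(n)^2$, and replace it by the preimage in $\mathrm{SU}(n)^2$ of its image in $\mathrm{PU}(n)^2$. This preserves regularity, the existence of bad elements, and their measure. Lemma \ref{lem:gram} now applies.

Suppose that $S_{\tw}$ is not empty. Then $G$ has a bad element, so $D\neq0$ by part (ii). The mean of $D$ is an integer, and by \eqref{eqn:D} it is positive. Using part (i) and \eqref{eqn:D}, we obtain
\[
1\leq\frac1{\abs\Gamma}\sum_{\gamma\in\Gamma}D(\gamma)\leq n^2\,\delta(S_{\tw}).
\]
Sharpness is shown in Section \ref{subsec:regular_example}.

If $S_{\tw}$ is empty, every component is good and $D=0$. By part (iii), the two projective representations are conjugate on a subgroup of index at most $n$. Taking Zariski closures gives the same statement for $r_1$ and $r_2$.

Finally, suppose that $S_\ast$ is not empty. The mean of $\abs{\chi_i}^4$ over a component is at most the dimension of $\End_{G^0}(V_i\otimes V_i)$. This is at most the number of solutions of $\alpha_1+\alpha_2=\alpha_3+\alpha_4$ in weights of $V_i$, which is at most $n^3$. Since $\Delta^2\leq\abs{\chi_1}^4+\abs{\chi_2}^4$, applying \eqref{eqn:norm} to $\Delta$ gives $2\leq 2n^3\delta(S_\ast)$.
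\end{proof}

\section{Absolute values in cases (F) and (A)}\label{sec:absolute}

In this section $\rho_1,\rho_2$ are irreducible and $\Delta\neq0$. Then $\int\Delta=0$ and $\abs\Delta\leq n^2$. By \eqref{eqn:norm},
\begin{equation}\label{eqn:chain}
2\leq\int\Delta^2\leq n^2\int\abs\Delta=2n^2\int_{\Delta>0}\Delta\leq2n^4\mu(\Delta>0).
\end{equation}
The main task is to analyse equality. Let $N_i$ be the subgroup on which $\rho_i$ is scalar. Let $G_1=G/N_1$, and let $L$ be the image of $N_2$ in $G_1$.

\begin{lem}\label{lem:extremal}
Suppose that $\mu(\Delta>0)=1/n^4$. Then $G_1$ is finite, and $d=\abs L$ satisfies $\abs{G_1}=n^4(1-1/d)$. Exactly one irreducible representation of $G_1$ is non-trivial on $L$, and it has degree $n^2(1-1/d)$.
\end{lem}
\begin{proof}
Equality holds throughout \eqref{eqn:chain}. So $\Delta$ is the difference of two irreducible characters, and by continuity it takes only the values $0,\pm n^2$. If $\Delta(g)=n^2$, then $g\in N_1\setminus N_2$. Conversely, $\Delta>0$ on $N_1\setminus N_2$. By symmetry,
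\[
\Delta=n^2(\mathbf 1_{N_1}-\mathbf 1_{N_2}).
\]
Hence $\mu(N_1)=\mu(N_2)>0$, and $G_1$ is finite. We have
\[
n^{-4}=\mu(N_2\setminus N_1)=(1-1/d)/\abs{G_1}.
\]
In particular $d>1$. An irreducible representation $\psi$ of $G_1$ that is non-trivial on $L$ has no non-zero $N_2$-invariants. It therefore occurs in $\Delta$ with the positive multiplicity $n^2\dim\psi/\abs{G_1}$. So $\psi$ is unique and this multiplicity is $1$.
\end{proof}

The first half of the next lemma is part of Gagola's analysis of such groups \cite{Gag}. We include the short argument.

\begin{lem}\label{lem:primepower}
Under the hypothesis of Lemma \ref{lem:extremal}, $n$ is a prime power. If $\rho_1$ is also primitive, then $n\in\{2,3,5,7,11\}$.
\end{lem}
\begin{proof}
By Clifford's theorem, $G_1$ permutes the non-trivial irreducible characters of $L$ transitively. By Brauer's permutation lemma, $L\setminus\{1\}$ is a single conjugacy class of $G_1$. Its elements thus have a common prime order $p$. One of them is central in the $p$-group $L$, so all are, and $L$ is elementary abelian.

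Let $\lambda$ be a non-trivial character of $L$, and let $T\subset G_1$ be its stabilizer, which has index $d-1$. By the Clifford correspondence, $T$ has a unique irreducible representation $\theta$ lying over $\lambda$, of degree $e=n^2/d$. Let $Q$ be a Sylow $q$-subgroup of $T$, where $q\neq p$. The character $\lambda$ extends to $L\rtimes Q$, and inducing this extension to $T$ gives a multiple of $\theta$. Thus $e$ divides $[T:LQ]$, which is prime to $q$. It follows that $n^2=de$ is a power of $p$. Write $n=p^m$.

Now let $\rho_1$ be primitive, and regard $G_1$ as a subgroup of $\PGL_n(\CC)$. If $x,y\in G_1$ commute, the commutator of their lifts is a scalar $\langle x,y\rangle$. This defines a $G_1$-invariant alternating form on $L$, whose radical is trivial or all of $L$. In the second case the lifts of $L$ commute, and their joint eigenspaces form a system of imprimitivity. So the form is non-degenerate.

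Write $\lambda=\langle\,\cdot\,,y\rangle$ with $y\in L$. Then $T$ is the centralizer of $y$, and $\langle\,\cdot\,,y\rangle$ extends $\lambda$ to $T$. Hence $e=1$ and $d=n^2$. The group $H=G_1/L$ has order $n^2-1$, so it is a subgroup of $\mathrm{Sp}_{2m}(\FF_p)$ acting simply transitively on non-zero vectors.

If $m=1$, then $H$ is a subgroup of $\SL_2(\FF_p)$ of order prime to $p$. Dickson's classification gives $p^2-1\leq\max(2p+2,120)$, so $p\leq11$.

Suppose that $m\geq2$. Zassenhaus \cite{Zas} showed that a subgroup of $\GL_k(\FF_p)$, $k\neq2$, that is simply transitive on non-zero vectors is conjugate into $\FF_{p^k}^\times\rtimes\Gal(\FF_{p^k}/\FF_p)$. Let $a$ generate $H\cap\FF_{n^2}^\times$, and let $c$ be its order. The index $(n^2-1)/c$ divides $2m$. The eigenvalues of $a$ are the $a^{p^j}$ with $0\leq j<2m$, and they include $a^{-1}$ because $a$ is symplectic. Hence $c$ divides $p^j+1$ for some $j$, and then it also divides $p^{2m-j}+1$. So $c\leq n+1$, and $p^m-1\leq2m$. This leaves only $n=4$. There $15/c$ divides $4$, so $c=15>n+1$, a contradiction.
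\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:absolute}]
Lemma \ref{lem:dictionary} and \eqref{eqn:chain} give $\delta(S_\ast^>)\geq1/n^4$. Exchanging $\pi_1$ and $\pi_2$ and adding gives the second bound. Equality in either bound implies $\mu(\Delta>0)=1/n^4$, so Lemma \ref{lem:primepower} gives the restrictions on $n$. Pairs attaining both bounds are constructed in Section \ref{subsec:heisenberg}.
\end{proof}

\section{Twist-equivalence in cases (F) and (A)}\label{sec:polynomial}

The following lemma is a form of the theorem of Gr\"unbaum and Moore \cite{GM} that a rational function on a cyclic group is determined up to translation by its correlations of order at most six.

\begin{lem}\label{lem:six}
Let $\chi_1,\chi_2$ be characters of degree $n$ of a finite cyclic group $C$. Suppose that
\[
\prod_{j=1}^6\chi_1(x_j)=\prod_{j=1}^6\chi_2(x_j)\qquad\text{whenever }x_1\cdots x_6=1 .
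\]
Then $\chi_2=\epsilon\chi_1$ for a linear character $\epsilon$ of $C$.
\end{lem}
\begin{proof}
The tuple $(x,x^{-1},1,1,1,1)$ shows that $\abs{\chi_1}=\abs{\chi_2}$. Let $\Sigma$ be the common support, and put $u=\chi_2/\chi_1$ on $\Sigma$. Then $u(1)=1$ and $u(x^{-1})=u(x)^{-1}$. By hypothesis, the rule
\[
u(x_1x_2x_3)=u(x_1)u(x_2)u(x_3)\qquad(x_1,x_2,x_3\in\Sigma)
\]
gives a well-defined extension of $u$ to the set of such products.

Let $h\in\Sigma$ and $H=\langle h\rangle$. The values of $\chi_1$ at the generators of $H$ are Galois conjugate, so every generator lies in $\Sigma$. Every square in $H$ is a product of two generators, as one checks on each Sylow subgroup. For $x\in H$, at least one of $x$ and $hx$ is a square. So $u$ is defined on $H$.

If $x$ is a square, the rule gives $u(hx)=u(h)u(x)$. If $hx$ is a square, the same identity follows from $x=h^{-1}(hx)$. Hence $u$ is a character of $H$. As $h$ varies, these characters are restrictions of one function, so Lemma \ref{lem:glue} provides $\epsilon$.
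\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:polynomial}]
The bad elements form a non-empty open subset of $G$. Elements of finite order are dense in a compact Lie group, so there is a bad element $g$ of finite order. By Lemma \ref{lem:six}, there are integers $k_1,\dots,k_6$ with $g^{k_1+\dots+k_6}=1$ for which the function
\[
f(x)=\prod_{j=1}^6\chi_1(x^{k_j})-\prod_{j=1}^6\chi_2(x^{k_j})
\]
does not vanish at $g$. Changing $k_6$ by a multiple of the order of $g$, we may assume that $\sum k_j=0$. Then $f$ vanishes at every good element of $G$.

By Newton's identities, $x\mapsto\chi_i(x^k)$ is a virtual character for each integer $k$. Hence $f$ is a non-zero virtual character with $f(1)=0$ and $\abs f\leq2n^6$. Now \eqref{eqn:norm} gives $2\leq4n^{12}\delta(S_{\tw})$. The example is in Section \ref{subsec:wreath}.
\end{proof}

\section{The set of possible densities}\label{sec:ordered}

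Theorem \ref{thm:ordered} follows from Lemma \ref{lem:dictionary} and the next statement. Fix a Zariski closed set $X\subset(\CC^\times)^n\times(\CC^\times)^n$ that is stable under $S_n\times S_n$. For a closed subgroup $G\subset\mathrm U(n)^2$, let $G_X$ be the set of elements whose pair of spectra lies in $X$.

\begin{lem}
The numbers $\mu(G_X)$ are rational, and they contain no infinite strictly increasing sequence.
\end{lem}
\begin{proof}
As before, $G_X$ is the union of some components and a closed null set. So $\mu(G_X)$ is rational.

We first reduce to finite groups. Let $T$ be a maximal torus of $G^0$, and let $G'\subset G$ be the stabilizer of $T$ and of a Weyl chamber. Then $G'/T=G/G^0$, and every element of $G$ is $G^0$-conjugate into $G'$ \cite{Sie}. So we may replace $G$ by $G'$. Since $H^2(G'/T,T)$ is torsion, $G'=\Phi T$ for a finite subgroup $\Phi$. The uniform measures on the finite groups $\Phi T[k]$ converge to Haar measure as $k\to\infty$, and $G'_X$ has null boundary. Hence $\mu(G_X)$ is a limit of values attached to finite groups. Taking the closure of a set of real numbers cannot create an infinite strictly increasing sequence where there was none.

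Now let $G$ be finite. By Jordan's theorem it has an abelian normal subgroup $A$ of index at most $J=J(n)$. An element $g$ permutes the $A$-isotypic subspaces of $V_i$ in cycles. Consider a cycle of length $l$, and let $\lambda$ be the product of the characters of $A$ along it. For $a\in A$, this cycle contributes
\[
\prod_\alpha\bigl(x^l-\alpha\lambda(a)\bigr)
\]
to the characteristic polynomial of $\rho_i(ga)$. Here $\alpha$ runs over the eigenvalues of $g^l$ on one subspace in the cycle.

Thus $ga\in G_X$ exactly when a tuple of roots of unity $(\alpha_j\lambda_j(a))_j$ lies in a closed subvariety of a torus. The subvariety depends only on $X$ and on the two partitions of $n$ formed by the exponents $l$, so it belongs to a finite list. By Laurent's theorem \cite{Lau}, its torsion points lie in finitely many cosets of subtori contained in it. Therefore $G_X$ is a union of at most $B$ left cosets of subgroups of $G$, where $B$ depends only on $X$.

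Take any sequence of finite groups. After passing to a subsequence, the number of cosets is constant, and the index of each one is constant or tends to infinity. The union of those of constant index is a union of left cosets of a subgroup of bounded index. So we may assume that its measure is a constant $c$. Then $\mu(G_X)\geq c$ and $\mu(G_X)\to c$, and the sequence is not strictly increasing.
\end{proof}

\section{Examples}\label{sec:examples}

The symmetric group $S_N$ is the Galois group of a totally real extension of $\QQ$, and of an extension of $\FF_p(t)$. Passing to fixed fields, every finite group is the Galois group of an extension of totally real fields, and of an extension of function fields. By \cite{Laf}, two irreducible $n$-dimensional representations of a finite group therefore give a pair in case (F), with densities given by counting group elements.

\subsection{Regular algebraic example}\label{subsec:regular_example}
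Let $n$ be a power of $p$, and let $\psi$ be a non-trivial additive character of $\FF_n$. Let $\Omega$ be the group of operators on functions $\FF_n\to\CC$ of the form
\[
(\gamma f)(x)=\zeta\,\psi(cx)f(ax+b),\qquad \zeta^p=1,\quad a\in\FF_n^\times,\quad b,c\in\FF_n .
\]
This representation is $\Ind_H^\Omega\epsilon$, where $H=\{b=0\}$ and $\epsilon(\gamma)=\zeta$. Let $M$ be its character, let $P$ be the character of $\Ind_H^\Omega1$, and put $D=P^2-\abs M^2$.

A non-trivial affine map has at most one fixed point, so $D$ is supported exactly on
\[
B=\{a=1,\ b=0,\ c\neq0\},\qquad\text{and}\qquad \frac{\abs B}{\abs\Omega}=\frac1{n^2}.
\]
We claim that no element outside $B$ has a power in $B$. Modulo scalars, $\Omega$ is $\FF_n^2\rtimes\FF_n^\times$, where each $a\neq1$ acts without non-zero fixed vectors. So an element with $a\neq1$ is conjugate into $\FF_n^\times$. An element with $a=1$ and $b\neq0$ has order $p$, and its non-trivial powers again have $b\neq0$. The claim follows.

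Realize $\Omega$ by an extension of totally real fields, and adjoin $\sqrt{-1}$ to obtain an extension $E/F$ of CM fields with group $\Omega$. Let $K=E^H$. Choose an algebraic Hecke character $\xi$ of $K$ whose infinity type $(m_\tau)$ consists of distinct integers with $m_{\overline\tau}=-m_\tau$. Regarding $\xi$ as an $\ell$-adic character, put
\[
r_1=\Ind_K^F\xi,\qquad r_2=\Ind_K^F(\xi\epsilon).
\]

Let $F'$ be the fixed field of $\{a=1\}$, a cyclic CM extension of $F$. Over $F'$, each $r_i$ is induced from the abelian extension $KF'/F'$ of degree $n$. The conjugates of the inducing character have distinct weights, so this restriction is irreducible. By automorphic induction \cite{AC}, it comes from a regular algebraic cuspidal representation. Automorphy descends along a solvable extension of CM fields when the restriction is irreducible \cite[Proposition 6.5.13]{ACC}. Hence $r_1,r_2$ come from a pair $\pi_1,\pi_2$ in case (R).

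On every sufficiently small open subgroup, $r_1$ and $r_2$ are the same sum of $n$ distinct characters. So $\det r_2/\det r_1$ has finite order, and as Galois representations
\[
\End_{G^0}(V_i)\simeq\Ind_K^F1,\qquad \Hom_{G^0}(V_1,V_2)\simeq\Ind_K^F\epsilon .
\]
The function $D$ of Section \ref{sec:regular} is thus the one above, both being viewed on the Galois group. By Lemma \ref{lem:gram} and the claim, the components that are not good are exactly those where $D\neq0$. We conclude that $\delta(S_{\tw})=1/n^2$.

\subsection{Heisenberg examples}\label{subsec:heisenberg}
Let $n$ and $\psi$ be as above. Equip $V=\FF_n^2$ with the form $\langle x,y\rangle=\psi(\det(x,y))$. Up to equivalence, there is a unique irreducible projective representation $x\mapsto W_x$ of $V$ with this commutator form. It has degree $n$, and the $W_x$ form a basis of $\End(\CC^n)$. By uniqueness, each subgroup $H\subset\SL_2(\FF_n)$ gives a subgroup $G_1\subset\mathrm{PU}(n)$ with
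\[
1\to V\to G_1\to H\to1 .
\]

Suppose that $L\neq0$ is an $H$-stable subgroup of $V$ and that $H$ acts simply transitively on $V\setminus L^\perp$. Put $d=\abs L$, so that $\abs{G_1}=n^4(1-1/d)$. Under conjugation, $L$ acts trivially on the span of the $W_y$ with $y\in L^\perp$. Let $\theta$ be the character of $G_1$ on the span of the other $W_y$. It vanishes outside $V$, and for $x\in V$,
\[
\theta(x)=\sum_{y\notin L^\perp}\langle x,y\rangle=n^2\,\mathbf 1_{x=0}-\frac{n^2}{d}\,\mathbf 1_L(x).
\]

Let $\overline G=G_1\times_{G_1/L}G_1$, a group of order $n^4(d-1)$. The two projections of its preimage in $\mathrm{SU}(n)^2$ are irreducible, and
\[
\Delta(g_1,g_2)=\theta(g_1)-\theta(g_2)=n^2(\mathbf 1_{g_1=1}-\mathbf 1_{g_2=1}).
\]
Each sign occurs at $d-1$ elements of $\overline G$. Hence $\delta(S_\ast^>)=1/n^4$ and $\delta(S_\ast)=2/n^4$.

For any prime power $n$, we may take $H$ to be the upper triangular subgroup and $L=L^\perp$ the line that it stabilizes.

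For $n=2,3,5,7,11$, we may instead take $L=V$ and let $H$ be, respectively, the cyclic group of order $3$, the quaternion group, and the binary tetrahedral, octahedral and icosahedral groups. These subgroups also appear in work of Chau \cite{Chau}. They have order $n^2-1$ and contain no non-trivial unipotent element, so they are simply transitive on $V\setminus\{0\}$. Here $\theta$ is irreducible of degree $n^2-1$. A system of imprimitivity would give an invariant subspace of $\End(\CC^n)$ of dimension between $2$ and $n$, so the representations are primitive. For $n=2$ we recover the tetrahedral configuration of \cite{Wal14,Tsang}.

\subsection{Wreath product example}\label{subsec:wreath}
Let $n=3m$, where $m>1$ is a power of $3$. Let $E$ be the extraspecial group of exponent $3$ and order $3m^2$, and let $\phi$ be a faithful irreducible representation of $E$, which has degree $m$. Let $\rho_1$ be the natural irreducible representation of $G=E\wr C_3$ on three copies of $\phi$, and let $\rho_2=\overline{\rho_1}$.

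If $e\in E$ is central, then $\phi(e)$ is scalar. Otherwise it has each cube root of unity as an eigenvalue $m/3$ times. In both cases $\overline{\phi(e)}$ is conjugate to a multiple of $\phi(e)$. For $g\notin E^3$, the eigenvalues of $\rho_1(g)$ are all the cube roots of the eigenvalues of some $\phi(e)$, so $g$ is good.

For $g=(e_1,e_2,e_3)\in E^3$, the eigenvalues are cube roots of unity, and $g$ is bad exactly when their three multiplicities are distinct. This happens if and only if all the $e_j$ are central and exactly two of them are equal. There are $18$ such elements, so
\[
\delta(S_{\tw})=\frac{18}{3(3m^2)^3}=\frac{162}{n^6},
\]
although $S_\ast$ is empty.

\end{document}
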